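\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\HH}{\mathrm H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cExt}{\mathcal Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\wid}{wd}
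\DeclareMathOperator{\rk}{rk}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\oHom}{\overline{\Hom}}

\title{Representation type far from the Ulrich range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The width of an ACM sheaf is its regularity minus its initial degree. It vanishes exactly for Ulrich sheaves. Faenzi, Malaspina and Sanna showed that $\PP^1\times\PP^2$ is the only reduced CM-wild ACM subscheme that ceases to be wild when the sheaves of width zero are discarded. We solve the same problem for every bound on the width, in characteristic zero and without assuming reducedness. Discarding width one creates no new exception. Discarding width two creates new ones: the del Pezzo surfaces with $K^2\ge4$, the smooth del Pezzo varieties of degree at least four, and four sporadic Fano varieties. Every other CM-wild ACM subscheme is wild in arbitrarily large width.
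\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^N$ be a closed subscheme of dimension $n\ge1$ over an algebraically closed field $\kk$ with $\operatorname{char}\kk\neq2$. It is arithmetically Cohen--Macaulay (ACM) if its homogeneous coordinate ring is Cohen--Macaulay. A coherent sheaf on $X$ is ACM if its module of twisted global sections is maximal Cohen--Macaulay (MCM). One calls $X$ \emph{CM-wild} if there is a \emph{representation embedding} into the ACM sheaves on $X$. By this we mean an exact $\kk$-linear functor, defined on finite-dimensional $\kk\langle x_1,x_2\rangle$-modules, which preserves indecomposability and keeps non-isomorphic modules non-isomorphic.

Wildness is the rule. The varieties with finitely many indecomposable ACM sheaves up to twist were listed in \cite{EH}, curves were treated in \cite{DG}, and the smooth quartic surface scrolls were shown to be tame in \cite{FM}. Faenzi and Pons-Llopis \cite{FP} then proved that all remaining reduced ACM subschemes are CM-wild.

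Many known wild families consist of Ulrich sheaves, a term that we understand up to twist. Faenzi, Malaspina and Sanna \cite{FMS} asked what remains once these are removed. Their main theorem says that every reduced CM-wild ACM subscheme stays wild, except for the Segre threefold $\PP^1\times\PP^2\subset\PP^5$.

Removing the Ulrich sheaves is the first of an infinite sequence of steps. The direct image of an ACM sheaf $E\neq0$ under a finite linear projection $X\to\PP^n$ splits as $\bigoplus_i\cO(-t_i)$. We define the \emph{width} of $E$ as
\[
\wid(E)=\max_i t_i-\min_i t_i .
\]
Thus $E$ is Ulrich if and only if $\wid(E)=0$. We say that $X$ is \emph{wild in width $\ge w$} if there is a representation embedding all of whose non-zero values have width at least $w$. If this holds for every $w$, we say that $X$ is \emph{wild in large width}. The theorem of \cite{FMS} concerns $w=1$, and our purpose is to deal with all values of $w$.

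Our first result is that no new exception appears for $w=2$, and that most subschemes never become exceptions. Write $H$ for the hyperplane class.

\begin{maintheorem}\label{A}
Let $X\subset\PP^N$ be a non-degenerate ACM closed subscheme of dimension $n\ge1$, not necessarily reduced. Then $X$ is wild in width $\ge2$ unless it is:
\begin{enumerate}[label=\roman*)]
\item a linear space;
\item a quadric hypersurface of corank at most one;
\item a chain of $t\ge1$ smooth rational curves (type $A_t$);
\item a cycle of rational curves (type $\tilde A_t$, including the irreducible curve with one node), or an elliptic curve;
\item a smooth rational surface scroll of degree $3$ or $4$, or the Veronese surface in $\PP^5$;
\item the Segre product $\PP^1\times\PP^2\subset\PP^5$.
\end{enumerate}
If $X$ is not in this list, it is wild in large width as soon as it is a curve, or is singular, or is smooth and contains a curve $C$ with $(K_X+(n-2)H)\cdot C\ge0$.
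\end{maintheorem}

This is the list of \cite{FMS}, with the CM-finite Veronese surface made explicit. At $w=3$ infinitely many new exceptions appear, and after that there are no more.

\begin{maintheorem}\label{B}
Assume $\operatorname{char}\kk=0$. Let $X$ be as in Theorem \ref{A}, but not in its list. Then $X$ is wild in large width unless it is:
\begin{enumerate}[label=\alph*)]
\item a smooth del Pezzo surface with $K_X^2\ge4$, in any embedding;
\item a smooth variety of dimension $n\ge3$ and degree at least $4$ with $K_X=-(n-1)H$;
\item one of $(\PP^3,\cO(3))$, $(Q^3,\cO(2))$, $(\PP^4,\cO(2))$, $(\PP^1\times\PP^2,\cO(1,2))$, where $Q^3$ is the smooth quadric threefold.
\end{enumerate}
In these cases every indecomposable ACM sheaf on $X$ has width at most $2$.
\end{maintheorem}

For example, the quintic scroll $S(1,4)$ is wild in large width, while on the quintic scroll $S(2,3)$ no indecomposable ACM sheaf has width $3$ or more. We draw two consequences, both in characteristic zero.

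\begin{maincorollary}\label{C}
For a non-degenerate CM-wild ACM subscheme $X$, the supremum of the integers $w$ such that $X$ is wild in width $\ge w$ is $0$, $2$ or $\infty$. It is $0$ exactly for $\PP^1\times\PP^2\subset\PP^5$, and $2$ exactly for the exceptions in Theorem \ref{B}.
\end{maincorollary}

\begin{maincorollary}\label{D}
The indecomposable ACM sheaves on a non-degenerate ACM subscheme $X$ have bounded width if and only if $X$ is smooth and appears in one of the two lists above.
\end{maincorollary}

The ACM hypothesis cannot simply be dropped, since Anghel \cite{An} has constructed smooth varieties with no ACM bundle at all.

We use several ideas from earlier work. Representation embeddings built from extensions, the full faithfulness of syzygies on Ulrich modules, and the use of high twists on singular schemes come from \cite{DG,FP,FMS}. On a smooth variety high twists are useless, because $\Ext^1$ between two MCM modules has finite length. We replace them by long chains of extensions. One of our chains is modelled on the modules of growing quasi-length in an Auslander--Reiten component \cite{Ri}. The bound in Theorem \ref{B} rests on the fact that a certain subcategory of $\mathrm D^b(X)$ is hereditary. For del Pezzo surfaces this fact is in the thesis of G\'elinas \cite{Ge}, and for $(\PP^2,\cO(3))$ and $(\PP^3,\cO(2))$ it is in \cite{KMV}.

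Sections \ref{basic} and \ref{embeddings} contain preliminaries and criteria for wildness. Theorem \ref{A} is proved in \S\ref{singular} for curves and singular schemes, in \S\ref{nonminimal} for smooth varieties of non-minimal degree, and in \S\ref{minimal} for scrolls. Theorem \ref{B} and the corollaries are proved in \S\ref{exceptional}, the only section that assumes characteristic zero.

\section{Basic facts}\label{basic}

\subsection{Notation and conventions}
Throughout, $X\subset\PP^N$ is a non-degenerate ACM subscheme of dimension $n\ge1$ and degree $d$. Its coordinate ring $R$ has irrelevant ideal $\fm$ and canonical module $\omega$. We use the same letter for an ACM sheaf $E$ and for the module $\HH^0_*(E)$.

The symbols $\Hom$ and $\Ext_R$ refer to degree zero, and a subscript $*$ indicates the sum over all twists. If $E$ is ACM, then $\Ext^i_R(M,E)=\Ext^i_X(\tilde M,E)$ for $i\le n-1$. We write $\Omega^iM$ for the $i$-th syzygy in the minimal free resolution of $M$ over $R$. The quotient of $\Hom$ by the maps factoring through free modules is $\sHom$. Its quotient by the maps factoring through sums of twists of $\omega$ is $\oHom$.

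\subsection{Width}
For an ACM sheaf $E\ne0$ we have $\wid(E)=\reg(E)-\ini(E)$, where
\[
\ini(E)=\min\{t\mid \HH^0(E(t))\ne0\},\qquad \reg(E)=\max\{t\mid \HH^n(E(t-n-1))\ne0\}.
\]
Serre duality gives
\begin{equation}\label{reg}
\Hom(E,\omega(j))\neq0\iff \reg(E)\ge n+1-j .
\end{equation}
If $A$ and $B$ are non-zero ACM sheaves, $A$ embeds into $E$ and $E$ surjects onto $B$, then
\begin{equation}\label{width}
\wid(E)\ge\reg(B)-\ini(A).
\end{equation}

\subsection{Syzygies of Ulrich modules}\label{syz}
Assume here that $X$ is integral and not of minimal degree, that is, $d\ge N-n+2$. Then $\reg(R)\ge2$, so we can fix a non-zero section
\[
\kappa\in\HH^0(\omega(n-1)).
\]
An \emph{Ulrich module of codimension $c$}, where $1\le c\le n$, is a Cohen--Macaulay $R$-module $T$ of dimension $n+1-c$, generated in degree $0$, with a linear resolution over the polynomial ring. Its dual $T^\vee=\Ext^c_R(T,\omega)_*$ is such that $T^\vee(n+1-c)$ is again Ulrich. The module $\Sigma(T)=\Omega^cT$ is MCM and is generated in degrees $\ge c$.

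Let $P_\bullet$ be the minimal resolution of $T$ over $R$, and let $E$ be MCM. Then $\Ext^i_R(T,E)_*=0$ for $i<c$, and
\begin{equation}\label{class}
\Ext^c_R(T,E)=\Hom(\Sigma(T),E)/\{\text{maps extending to }P_{c-1}\}.
\end{equation}
Up to a shift, $\Ext^c_R(T,E)_*$ equals $\Hom(T,E/\mathbf fE)_*$ for a regular sequence $\mathbf f$ of length $c$ annihilating $T$. Its associated primes are therefore minimal primes of $T$.

The next lemma is essentially \cite[Theorem B]{FP}.

\begin{lemma}\label{ff}
Let $T,T'$ be Ulrich modules of codimension $c$. Assume that $\kappa$ generates $\omega(n-1)$ at the generic points of the support of $T$. Then:
\begin{enumerate}[label=\roman*)]
\item $\Ext^c_R(T,\omega(j))=0$ for $j\le n-c$, and $\Ext^c_R(T,R(-j))=0$ for $j\ge c-1$;
\item $\Hom(T,T')\simeq\Ext^c_R(T,\Sigma(T'))\simeq\sHom(\Sigma(T),\Sigma(T'))$;
\item $\Sigma(T)$ has no non-zero free summand.
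\end{enumerate}
\end{lemma}

\begin{proof}
The first vanishing holds because $T^\vee$ is generated in degree $n+1-c$. The map $\Ext^c_R(T,R)_*\to T^\vee(n-1)$ induced by $\kappa$ is bijective at the associated primes of its source. So it is injective, which gives the second vanishing.

The $i$-th term of the minimal resolution of $T'$ is generated in degrees $\ge i$. Dimension shifting and i) therefore give the first isomorphism in ii). By i) and \eqref{class}, a map from $\Sigma(T)$ to a free module generated in degrees $\ge c$ extends to $P_{c-1}$. Applied to the free cover of $\Sigma(T')$, this gives the second isomorphism. It also gives iii), since $\Sigma(T)\subset\fm P_{c-1}$.
\end{proof}

For an integral curve $C\subset X$ with normalization $\nu:\tilde C\to X$, we put $T_C=\nu_*(\theta)(1)$, where $\theta$ is a general line bundle of degree $g(\tilde C)-1$. For $n\ge2$ its module of sections is Ulrich of codimension $n-1$. The sheaf $T_C$ is simple, and $\Hom(T_C(j),T_{C'})=0$ if $C\ne C'$ or $j>0$.

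\section{Representation embeddings and sheaves of large width}\label{embeddings}

We start with a variant of \cite[Theorem A]{FP} for sheaves that need not be simple.

\begin{lemma}\label{quiver}
Let $A,B_1,\dots,B_r$ be indecomposable ACM sheaves, with the $B_i$ pairwise non-isomorphic. Put $B=\bigoplus B_i$ and assume $\Hom(A,B)=0$. Suppose that the $(\End A,\End B)$-bimodule $\Ext^1_X(B,A)$ has a semisimple subquotient of dimension at least $5$, or at least $3$ if $r=1$. Then $X$ is wild in width $\ge\min_i\reg(B_i)-\ini(A)$.
\end{lemma}

\begin{proof}
Let $V/V'$ be the subquotient. Choose classes $\xi_k\in V\cap\Ext^1_X(B_{i(k)},A)$ that induce a basis of it. The connected quiver with a sink $0$ and one arrow $i(k)\to0$ for each $k$ is wild. To a representation $(u_k:U_{i(k)}\to U_0)_k$ we attach the extension
\[
0\to A\otimes U_0\to E_U\to\bigoplus_iB_i\otimes U_i\to0
\]
with class $\sum\xi_k\otimes u_k$. It is a push-out of fixed extensions tensored with the $U_i$, so $U\mapsto E_U$ is an exact functor.

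Since $\Hom(A,B)=0$, a morphism $E_U\to E_{U'}$ induces maps on the two ends, compatible with the extension classes. The radicals of $\End A$ and $\End B$ annihilate $V/V'$. Hence the reductions of these two maps modulo the radicals form a morphism $U\to U'$. This procedure respects composition, and an endomorphism with zero reduction is nilpotent. So the functor preserves indecomposability and reflects isomorphism classes.

Finally, compose it with a representation embedding of $\kk\langle x_1,x_2\rangle$-modules into representations of the quiver. The dimension vectors that occur are multiples of one vector, which is non-zero at the sink and at some source. We conclude by \eqref{width}.
\end{proof}

The hypothesis on the bimodule holds in particular if it is a direct sum of five non-zero sub-bimodules. We will also use the following standard fact: if $A,B$ are indecomposable and $\Hom(A,B)=0$, then any non-split extension $0\to A\to E\to B\to0$ is indecomposable.

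Call a set of pairwise non-isomorphic indecomposable ACM sheaves \emph{nilpotent} if, for some $h$, every composition of $h$ non-isomorphisms between its members factors through a free module. This is the case when all members have the same Hilbert function. Indeed they then have the same regularity $\rho$, the truncation $E\mapsto E/E_{>\rho+1}$ is fully faithful on them, and the Harada--Sai lemma \cite{HS} applies to the truncations.

\begin{lemma}\label{nilp}
Assume $n\ge2$. Given an indecomposable ACM sheaf $A$ and a nilpotent set, there is an integer $r$ with the following property. If $j\in\ZZ$ and $r$ distinct members $B_i$ satisfy $\Hom(A(j),B_i)=0\neq\Ext^1_X(B_i,A(j))$, then $X$ is wild in width $\ge\min_i\reg(B_i)-\ini(A)+j$.
\end{lemma}

\begin{proof}
The bimodule $\Ext^1_X(\bigoplus B_i,A(j))$ has dimension at least $r$ and Loewy length at most $h+\dim\End A$. For $r=5(h+\dim\End A)$, one of its radical layers has dimension at least $5$.
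\end{proof}

\begin{lemma}\label{chain}
Let $A_0,A_1,\dots$ be indecomposable ACM sheaves with $\ini(A_i)\to-\infty$. Let $B_1,\dots,B_5$ be simple ACM sheaves with $\Hom(B_k,B_l)=0$ for $k\ne l$, and put $A_{-1}=\bigoplus B_k$. Assume:
\begin{enumerate}[label=\roman*)]
\item $\Hom(A_j,A_i)=0$ for $j>i\ge-1$;
\item $\Ext^1(B_k,A_0)\ne0$ for all $k$, and $\Ext^1(A_i,A_{i+1})\ne0$ for $i\ge0$;
\item $\Ext^2(A_i,A_j)=0$ for $i\ge-1$ and $j\ge i+2$.
\end{enumerate}
Here the $\Ext$ groups are taken either all over $X$ or all over $R$. Then $X$ is wild in large width.
\end{lemma}

\begin{proof}
Fix $m$ and put $L_m=A_m$. By descending induction we construct non-split extensions
\[
0\to L_{i+1}\to L_i\to A_i\to0,\qquad 0\le i<m.
\]
They exist because $\Ext^1(A_i,L_{i+1})\to\Ext^1(A_i,A_{i+1})$ is surjective by iii). By i), each $L_i$ is indecomposable. In the same way $\Ext^1(B_k,L_0)\neq0$ for all $k$. So Lemma \ref{quiver} applies to $L_0$ and the $B_k$. We conclude since $\ini(L_0)\le\ini(A_m)$.
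\end{proof}

\section{Curves and singular schemes}\label{singular}

\begin{proposition}\label{sing}
If $X$ is a curve or is singular, and is not listed in Theorem \ref{A}, then $X$ is wild in large width.
\end{proposition}

The proof occupies this section.

\subsection{Non-isolated singularities}\label{nonisolated}
Let $\mathfrak p$ be the ideal of a subvariety of the singular locus, and put $M=\Omega^{n+1}(R/\mathfrak p)$. This module is MCM and is not free at $\mathfrak p$, so $\Ext^1_R(M,\Omega^1M)_*$ does not vanish at $\mathfrak p$. Passing to summands, we find indecomposable ACM sheaves $A,B$ such that the support of $\cExt^1(B,A)$ contains the subvariety. For $j\gg0$ we have
\begin{equation}\label{localext}
\Hom(A(j),B)=0,\qquad \Ext^1_X(B,A(j))=\HH^0(\cExt^1(B,A)(j)).
\end{equation}
If the subvariety has positive dimension, the dimension of this bimodule tends to infinity with $j$, while its Loewy length stays bounded. Lemma \ref{quiver} then shows that $X$ is wild in large width.

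We may thus assume that $X$ has finitely many singular points. Being ACM, it is then reduced and connected. If $n\ge2$, it is normal and integral.

\subsection{Curves}
Suppose first that $X$ is reducible. By \cite{DG}, a connected reduced curve other than those of Theorem \ref{A} admits a representation embedding from the Kronecker quiver with three arrows into its vector bundles. By exactness, the slopes of the resulting bundles $E$ on the components of $X$ are bounded. Tensor them with a line bundle of degree $j$ on one component and degree $0$ on the others. As $j\to\infty$, Riemann--Roch on $X$ shows that the initial degree tends to $-\infty$, uniformly in $E$. Riemann--Roch on a second component shows that the regularity stays uniformly bounded below. So $X$ is wild in large width.

If $X$ is integral of arithmetic genus at least $2$, then $\HH^1(\cO_X(p))\ne0$ for every smooth point $p$. Lemma \ref{chain} applies to $A_i=\cO_X(ip)$ and $B_k=\cO_X(-p_k)$, for distinct smooth points $p_k$.

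The remaining case is the cuspidal curve of arithmetic genus one. We describe bundles on it by gluing data, as in \cite{DG}. Let $\nu:\PP^1\to X$ be the normalization, with an affine coordinate such that the local ring at the cusp is $\{f\mid f'(0)=0\}$. Fix $m>5$. Given a representation $(\rho_i:W_i\to W_0)_{1\le i\le5}$ of the five-subspace quiver, put $W=\bigoplus_{i=0}^5W_i$, $\rho=\sum\rho_i\in\End W$ and
\[
G_1=\bigoplus_{i=0}^5W_i\otimes\cO_{\PP^1}(i),\qquad
G_2=W_0\otimes\cO_{\PP^1}(m)\oplus\bigoplus_{i=1}^5W_i\otimes\cO_{\PP^1}(m+6-i).
\]
Trivialize these bundles over the affine line. Let $E\subset\nu_*(G_1\oplus G_2)$ consist of the pairs $(s_1,s_2)$ with
\[
s_1'(0)=\rho s_1(0)+s_2(0),\qquad s_2'(0)=0 .
\]
This is a vector bundle with $\nu^*E=G_1\oplus G_2$, and it is an exact functor of the representation.

A morphism from $E$ to the bundle attached to $\tilde\rho$ has the form $(s_1,s_2)\mapsto(\varphi_1s_1,\psi s_1+\varphi_2s_2)$. At the point $0$ it satisfies
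\[
\varphi_1=\varphi_2,\qquad \psi=-\varphi_2',\qquad \varphi_1'+\varphi_2'=\tilde\rho\varphi_1-\varphi_1\rho .
\]
For degree reasons, neither $\varphi_1$ nor $\varphi_2$ has a component $W_i\to\tilde W_0$ with $i\ge1$. The indices $1,\dots,5$ are ordered oppositely in $G_1$ and $G_2$, so $\varphi_1(0)=\varphi_2(0)$ has no component $W_i\to\tilde W_j$ for distinct $i,j\ge1$. By the last equation, the common diagonal blocks of $\varphi_1$ and $\varphi_2$ form a morphism of representations. All morphisms between these bundles are triangular, so we obtain a representation embedding. Finally, $E$ contains $\nu_*(G_2\otimes\cO_{\PP^1}(-2))$ and surjects onto $\nu_*G_1$. Hence its width tends to infinity with $m$, uniformly in $W\neq0$.

\subsection{Isolated singularities in higher dimension}
Let $n\ge2$ and let $q\in X$ be a singular point. It suffices to find an infinite nilpotent set of sheaves that are not locally free at $q$. Indeed, an MCM approximation $M$ of $R/I_q$, see \cite{AB}, satisfies $\Ext^1_R(B,M)_*=\Ext^1_R(B,R/I_q)_*$ for all MCM modules $B$. So some indecomposable summand $A$ of $M$ has $\cExt^1(B,A)\ne0$ for infinitely many members $B$ of the set. We then apply \eqref{localext} and Lemma \ref{nilp} with $j\gg0$.

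Suppose that $X$ is not of minimal degree. Take the sheaves $\Sigma(T_C)$, where $C$ runs over the integral curves through $q$ on which $\kappa$ is not identically zero. By Lemma \ref{ff} they form a nilpotent set, with $h=1$. The stalk of $T_C$ at $q$ is isomorphic to the normalization of $\cO_{C,q}$, whose Jacobson radical is principal. If $\Sigma(T_C)$ were free at $q$, this stalk would have finite projective dimension over $\cO_{X,q}$. So would its quotient by the radical, which is a sum of copies of the residue field. This is impossible at a singular point.

Suppose now that $X$ has minimal degree. By \cite{EHa} it is the cone over a smooth variety $X_0$ of minimal degree, and by assumption $X_0$ is not a quadric. Write $R=R_0[z]$. For ACM sheaves $A_0,B_0$ on $X_0$, the modules $A=A_0[z]$ and $B=B_0[z]$ satisfy
\[
\Ext^i_R(B,A(j))=\bigoplus_{l\le j}\Ext^i_{R_0}(B_0,A_0(l))\,z^{j-l}.
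\]
If $X_0$ is the Veronese surface, let $A_0=B_0$ be the tangent bundle of $\PP^2$. It is stable and ACM, and $\chi(B_0,A_0(-H))=-3$. So Lemma \ref{quiver} applies directly to $A(j)$ and $B$ for all $j\ge1$.

Otherwise $X_0$ is a rational normal curve or scroll of degree $d\ge3$, with fibre class $F$. Take $A_0=\cO(-F)$ and $B_0=\cO((d-1)F)$. Then $\Ext^1_{R_0}(B_0,A_0)=\HH^1(\cO_{\PP^1}(-d))$ has dimension at least $2$. The sheaves $A$ and $B$ are simple and $\Hom(A(2),B)=0$. Hence the non-split extensions of $B$ by $A(2)$ give infinitely many indecomposable sheaves with the same Hilbert function. None is free at the vertex, because their determinant $(d-2)F$ is non-zero in the local class group $\operatorname{Pic}(X_0)/\ZZ H$. This proves Proposition \ref{sing}.

\section{Varieties of non-minimal degree}\label{nonminimal}

In this section $X$ is smooth of dimension $n\ge2$ and not of minimal degree, so its sectional genus $g$ is positive. We put
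\[
D=-K_X-(n-2)H,\qquad\text{so that}\qquad D\cdot H^{n-1}=d-2g+2 .
\]
The section $\kappa$ of \S\ref{syz} shows that $H-D$ is effective. In particular $D=H$ if $g=1$.

\subsection{Iterating the Auslander--Reiten translation}

\begin{proposition}\label{low}
The variety $X$ is wild in large width in each of the following cases:
\begin{enumerate}[label=\roman*)]
\item $h^0(\cO_X(D))\le2$;
\item the map $\Sym^2\HH^0(\cO_X(D))\to\HH^0(\cO_X(2D))$ is injective, and either $n=2$ or $D=H$.
\end{enumerate}
This covers all $X$ with $d\le2g+1$, and all del Pezzo surfaces with $K_X^2\le3$.
\end{proposition}

For an ACM bundle $L$, put
\[
\sigma L=\Omega^{n-1}\HH^0_*(L\otimes\omega^{-1}).
\]
This is the inverse Auslander--Reiten translate of $L$. We use Auslander--Reiten duality for the graded isolated singularity $R$ in the following form, see \cite{Au,AR,Yo}. The functor $\sigma$ is an $R$-linear equivalence from ACM bundles with morphisms $\oHom$ to ACM bundles with morphisms $\sHom$, and there is an isomorphism
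\begin{equation}\label{ARd}
\Ext^1_R(\sigma L,A)\simeq\oHom(A,L)^*,
\end{equation}
natural in the ACM bundles $A$ and $L$.

The dual bundle of $L\otimes\omega^{-1}$ is ACM, so $\Ext^j_R(\HH^0_*(L\otimes\omega^{-1}),R)_*=0$ for $1\le j\le n-1$. Hence any map from the $j$-th syzygy to a twist of $R$ extends to the free module containing it, and is not surjective. Therefore:
\begin{equation}\label{nofree}
\Omega^j\HH^0_*(L\otimes\omega^{-1})\text{ has no non-zero free summand for }1\le j\le n-1.
\end{equation}
In particular, if $L$ is indecomposable and is not a twist of $\omega$, then $\sigma L$ is indecomposable and not free.

\subsubsection{Bundles attached to a point}
Fix $p\in X$ with $\kappa(p)\neq0$, and a linear form $\ell$ with $\ell(p)\ne0$. Let $\fn$ be the maximal ideal of $\cO_{X,p}$, and identify the residue field with $\kk$. An $\cO_{X,p}$-module $Z$ of finite length gives an Ulrich module $T_Z=\bigoplus_{t\ge0}\HH^0(Z(t))$ of codimension $n$. Write $P^Z_\bullet$ for its minimal resolution and $\Sigma_Z=\Sigma(T_Z)$.

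The module $T_Z/\ell T_Z$ is concentrated in degree $0$, so the graded Betti numbers of $T_Z$ are proportional to the length of $Z$. By the horseshoe lemma, a short exact sequence of modules $Z$ lifts to a short exact sequence of minimal resolutions, and hence of the bundles $\Sigma_Z$.

To an ACM bundle $E$ we attach the functor
\[
h_E:Z\mapsto\Ext^n_R(T_Z,E).
\]
It is left exact in $E$, and $h_{\Sigma_Z}=\Hom(-,Z)$ by Lemma \ref{ff}. Call an ACM bundle $L$ \emph{pointed} if it is indecomposable, $\ini(L)\ge n$ and $h_L\simeq\Hom(-,\kk)$. By Lemma \ref{ff}, the bundle $\Sigma_\kk$ is pointed. Put $Z_0=\cO_{X,p}/\fn^3$.

\begin{lemma}\label{step}
A pointed bundle $L$ is not a twist of $\omega$. Moreover, there is an extension
\[
0\to\Sigma_{Z_0}\to E_0\to\sigma L\to0
\]
with the following property. Let $W\neq0$ be a finite-dimensional vector space, and let $Z$ be a quotient of $Z_0\otimes W$ with $Z/\fn Z=W$. Let $E$ be the push-out of $E_0\otimes W$ along an induced map $\Sigma_{Z_0}\otimes W\to\Sigma_Z$. Then $\ini(E)\ge n$, $h_E\simeq\Hom(-,Z)$, and $h_{E'}\neq0$ for every non-zero direct summand $E'$ of $E$.
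\end{lemma}

\begin{proof}
A non-zero map $R(-j)\to L(1)$ requires $j\ge n-1$. Composing with $\kappa$, we see that a non-zero map $\omega(j)\to L(1)$ requires $j\le0$. In these ranges $h_{R(-j)}$ and $h_{\omega(j)}$ vanish by Lemma \ref{ff}. So $L$ is not a twist of $\omega$. Also, a map $\Sigma_{Z_0}\to L(1)$ that factors through a sum of twists of $R$ and $\omega$ has zero class in $h_{L(1)}(Z_0)$, in the sense of \eqref{class}.

By \S\ref{syz}, multiplication by $\ell$ embeds the line $h_L(Z_0)$ into $h_{L(1)}(Z_0)$. Choose a linear form $\lambda'$ on the latter space whose restriction $\lambda$ to this line is non-zero. By \eqref{ARd}, $\lambda'$ defines a class in $\Ext^1_R(\sigma L(1),\Sigma_{Z_0})$. Its push-out to $P^{Z_0}_{n-1}$ is zero, because $\lambda'$ kills the maps factoring through free modules. So this class is the pull-back of
\[
0\to\Sigma_{Z_0}\to P^{Z_0}_{n-1}\to\Omega^{n-1}T_{Z_0}\to0
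\]
along some map $\varphi:\sigma L(1)\to\Omega^{n-1}T_{Z_0}$. We define $E_0$ as the pull-back along $\ell\varphi$. Its class corresponds to $\lambda$ under \eqref{ARd}, and the projection $E_0\to P^{Z_0}_{n-1}$ has image in $\fm P^{Z_0}_{n-1}$. After pushing out, we obtain an exact sequence
\begin{equation}\label{Eseq}
0\to\Sigma_Z\to E\xrightarrow{\ \pi\ }\sigma L\otimes W\to0
\end{equation}
and a map $E\to\fm P^Z_{n-1}$ that extends the inclusion of $\Sigma_Z$.

The section $\kappa$ embeds $L\otimes\omega^{-1}$ into $L(n-1)$, so $\HH^0_*(L\otimes\omega^{-1})$ is generated in degrees $\ge1$. Hence $\sigma L\subset\fm P$ for a free module $P$ generated in degrees $\ge n-1$. It follows that $\ini(\sigma L)\ge n$ and, by Lemma \ref{ff}, that $h_{\sigma L}=0$. This gives $\ini(E)\ge n$ and $h_E=h_{\Sigma_Z}$.

Suppose that $E'$ is an indecomposable summand of $E$ with $h_{E'}=0$. Let $u$ and $v$ be its inclusion and projection. By \eqref{class}, the restriction of $v$ to $\Sigma_Z$ extends to $P^Z_{n-1}$. Therefore $v=v_1+v_2\pi$, where $v_1$ has image in $\fm E'$. Since $v_1u$ is nilpotent, $\pi u$ is a split monomorphism. So $E'\simeq\sigma L$, and \eqref{Eseq} splits after pull-back along $\pi u$.

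Let $(e_k)$ be a basis of $W$. Modulo maps through free modules, we can write $\pi u=\sum\sigma(\psi_k)\otimes e_k$ with $\psi_k\in\End L$. Each $\psi_k$ is a scalar $c_k$ plus a nilpotent endomorphism, and $e=\sum c_ke_k\ne0$ because $\pi u$ is split. Let $\iota_k:Z_0\to Z$ be the map given by $e_k$. By naturality of \eqref{ARd}, the pull-back of \eqref{Eseq} along $\pi u$ corresponds to the linear form
\[
h_L(Z)\to\kk,\qquad f\mapsto\sum_k\lambda(\psi_k\,\iota_k^*f)=\sum_kc_k\,\lambda(\iota_k^*f).
\]
Under the identification $h_L(Z)=\Hom(Z,\kk)=W^*$, this is a non-zero multiple of evaluation at $e$. So the pull-back does not split, a contradiction.
\end{proof}

Taking $Z=W=\kk$, we obtain inductively pointed bundles $L_0=\Sigma_\kk,L_1,L_2,\dots$ with exact sequences
\[
0\to\Sigma_\kk\to L_{m+1}\to\sigma L_m\to0 .
\]

\subsubsection{Growth of the regularity}

\begin{lemma}\label{drift}
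Under either hypothesis of Proposition \ref{low}, the integers $\reg(\sigma L_m)$ are not bounded above.
\end{lemma}

\begin{proof}
The minimal resolution of $\HH^0_*(L_m(D))$ gives an exact sequence
\[
0\to\sigma L_m(2-n)\to P^m_{n-2}\to\cdots\to P^m_0\to L_m(D)\to0 .
\]
Say that a summand $\cO_X(-j-t)$ of $P^m_j$ has \emph{level} $t$. We link consecutive sequences by the maps
\[
P^{m+1}_0(-D)\twoheadrightarrow L_{m+1}\twoheadrightarrow\sigma L_m\hookrightarrow P^m_{n-2}(n-2).
\]
This produces an infinite resolution of $L_0(D)$ with terms $P^m_j\otimes\omega^{m}$. It has two properties.

First, the differential has no component from a level $t$ to a level $t'>t$. Away from the links this follows from minimality. At a link, such a component is a section of $\cO_X(D-(t'-t)H)$. As $H-D$ is effective, a non-zero component would force $D=H$ and would be an isomorphism factoring through $L_{m+1}$. Then $L_{m+1}$ would be a twist of $\omega$, which it is not.

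Second, no projection of $P^m_j$ onto a summand $\cO_X(-j-t)$ vanishes on the image of the incoming differential. Otherwise $\Omega^j\HH^0_*(L_m(D))$ would have a free summand. For $j\ge1$ this contradicts \eqref{nofree}, and for $j=0$ it makes $L_m$ a twist of $\omega$.

Consequently the highest level occurring in a term does not decrease along the resolution. If it is unbounded, the bundles $\sigma L_m$ have non-zero maps to $\cO_X(-t)\subset\omega(n-1-t)$ with $t$ arbitrarily large, and we conclude by \eqref{reg}.

Suppose instead that the highest level is eventually constant. Dividing by the subcomplex of lower levels, we get non-zero vector spaces $V_i$ for $i\gg0$, and matrices
\[
\delta_i\in\Hom(V_{i+1},V_i)\otimes\HH^0(\cO_X(D_i)),\qquad \delta_i\delta_{i+1}=0 .
\]
Here $D_i=D$ at the links and $D_i=H$ elsewhere. The second property says:
\begin{equation}\label{nozero}
\text{no non-zero linear form on $V_i$ annihilates $\delta_i$.}
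\end{equation}

In case i), consider a link $i$. The matrix $\delta_i$ is a pencil. It is not generically surjective on $X$, since $\delta_{i-1}\neq0$. So its Kronecker normal form contains a generically injective block $\kk^r\to\kk^{r+1}$. If $r=0$, this contradicts \eqref{nozero} for $\delta_i$. If $r>0$, the component of $\delta_{i+1}$ in the summand $\kk^r$ of $V_{i+1}$ vanishes, which contradicts \eqref{nozero} for $\delta_{i+1}$.

In case ii) we have $D_i=D$ for all $i$. Write $\delta=\sum_{k=1}^su_k\alpha_k$, where $u_1,\dots,u_s$ is a basis of $\HH^0(\cO_X(D))$ and the $\alpha_k$ are operators of degree $-1$ on $\bigoplus V_i$. The products $u_ku_l$ with $k\le l$ are linearly independent. So the $\alpha_k$ anticommute and have square zero, and any product of $s+1$ of them vanishes. But \eqref{nozero} means that $V_i=\sum_k\alpha_kV_{i+1}$ for all $i\gg0$. Hence $V_i=0$, a contradiction.
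\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
Fix a basis of $\fn^2/\fn^3$, which has at least three elements. For a $\kk\langle x_1,x_2\rangle$-module $U$, let
\[
\mu_U:(\fn^2/\fn^3)\otimes U\to U
\]
have components $1,x_1,x_2,0,\dots,0$. Let $Z_U$ be the push-out of $Z_0\otimes U$ along $\mu_U$. Then $Z_U/\fn Z_U=U=\fn^2Z_U$, and $\mu_U$ is the multiplication map. So $Z_U$ determines $U$. By Nakayama's lemma, it is indecomposable whenever $U$ is.

Apply Lemma \ref{step} to $L=L_m$. We have $\Sigma_\kk\otimes(\fn^2/\fn^3)\subset\Sigma_{Z_0}\subset E_0$. Let $E_U$ be the push-out of $E_0\otimes U$ along $\Sigma_\kk\otimes\mu_U$; it is an exact functor of $U$. The same push-out turns $P^{Z_0}_\bullet\otimes U$ into $P^{Z_U}_\bullet$, so $E_U$ is the bundle that the lemma attaches to $Z_U$. By Yoneda's lemma, $E_U$ determines $Z_U$. By the last assertion of Lemma \ref{step}, a non-trivial decomposition of $E_U$ gives one of $Z_U$. Thus $U\mapsto E_U$ is a representation embedding. For $U\neq0$ we have
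\[
\wid(E_U)\ge\reg(\sigma L_m)-\ini(\Sigma_\kk),
\]
and Lemma \ref{drift} shows that $X$ is wild in large width.

It remains to check the last sentence of the proposition. Let $d\le2g+1$. If $g=1$, then $X$ is a cubic hypersurface and ii) holds. If $g\ge2$, then $(D-H)\cdot H^{n-1}<0$, so the sections of $\cO_X(D)$ restrict injectively to a general curve section. On that curve $D$ has degree at most $3$, hence at most two independent sections, and i) holds. Finally, the anticanonical image of a del Pezzo surface of degree $1$, $2$ or $3$ is $\PP^1$, $\PP^2$ or a cubic surface. It lies on no quadric, so ii) holds.
\end{proof}

\subsection{The Koszul range}
Assume now $d\ge2g+2$. A general zero-dimensional linear section of $X$ consists of $d\le2(d-g-1)$ points of $\PP^{d-g-1}$ in linearly general position; for positive characteristic see \cite{Ra}. The coordinate ring of at most $2r$ such points of $\PP^r$ is Koszul \cite{Ke}. Hence $R$ is Koszul, and so is its reduction by a linear system of parameters. By \cite{AE}, Ulrich modules then have linear resolutions over $R$.

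For an integral curve $C\subset X$, put $M_C=\Hom(\Omega^{n-1}(T_C^\vee),\omega)_*$. This is an ACM bundle. Dualizing the linear resolution of $T_C^\vee$, we get an exact sequence of modules
\begin{equation}\label{approx}
0\to\omega(2)^{\oplus\beta_0}\to\cdots\to\omega(n)^{\oplus\beta_{n-2}}\to M_C\to T_C\to0 .
\end{equation}
The module $\Omega^{n-1}(T_C^\vee)$ is generated in degree $n+1$, so $\reg(M_C)=0$ by \eqref{reg}. Since $D\cdot H^{n-1}>0$, we have $\ini(\omega(n))=-1$. Hence $\ini(M_C)=-1$, and $M_C(-1)$ is generically generated by its sections.

\begin{lemma}\label{MC}
Let $C,C'\subset X$ be integral curves with $(K_X+(n-1)H)\cdot C'\ge0$, and let $j\ge0$. Then:
\begin{enumerate}[label=\roman*)]
\item $\Hom(M_C(j),M_{C'})=\Hom(T_C(j),T_{C'})$;
\item $\Ext^i_R(E,M_{C'}(j))=\Ext^i_X(E,T_{C'}(j))$ for $i\ge1$ and every ACM bundle $E$ with $\ini(E)\ge-1$; in particular this group vanishes for $i=2$;
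\item if $C$ and $C'$ are distinct and meet, and if $(K_X+(n-1-j)H)\cdot C'\ge0$, then $\Ext^1_R(M_C,M_{C'}(j))\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an MCM module $E$ we have $\Ext^i_R(E,\omega)_*=0$ for $i>0$. So \eqref{approx} for $C'$ shows that $\Ext^i_R(E,M_{C'})\to\Ext^i_R(E,T_{C'})$ is bijective for $i>0$. For $i=0$ it is surjective, and its kernel is a quotient of a sum of copies of $\Hom(E,\omega(n))$. This last space is zero for $E=M_C(j)$ by \eqref{reg}.

Next, $\Hom(\omega(n+j),T_{C'})$ is the space of sections of a general line bundle of degree at most $g(\tilde C')-1$, so it vanishes. Using \eqref{approx} for $C$, we get i).

If $\ini(E)\ge-1$, the minimal resolution of $E$ involves only modules $R(-t)$ with $t\ge-1$. For such $t$ the sheaf $T_{C'}(j+t)$ has no higher cohomology. So this resolution also computes $\Ext_X^i(E,T_{C'}(j))$, which proves ii).

For iii), let $\nu$ be the normalization of $C'$. The cokernel of $\nu^*\omega(n)^{\oplus\beta_{n-2}}\to\nu^*M_C$ is the non-zero torsion sheaf $\nu^*T_C$. Hence $\deg\nu^*M_C>\rk(M_C)\,(K_X+nH)\cdot C'$. It follows that
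\[
\chi(M_C,T_{C'}(j))=\rk(M_C)\,(j+1)H\cdot C'-\deg\nu^*M_C<0 ,
\]
and we conclude by ii).
\end{proof}

\begin{proposition}\label{high}
If $d\ge2g+2$, then $X$ is wild in width $\ge2$. If moreover $D\cdot C\le0$ for some integral curve $C$, then $X$ is wild in large width.
\end{proposition}

\begin{proof}
We begin with the second assertion. Choose distinct integral curves $C_0,\dots,C_5$ that are different from $C$, meet $C$, and are not contained in the zero locus of $\kappa$. The divisor $K_X+(n-1)H$ is non-negative on all seven curves. Put
\[
A_{2i}=M_C(i),\qquad A_{2i+1}=M_{C_0}(i),\qquad B_k=M_{C_k}\quad(1\le k\le5).
\]
Lemma \ref{MC} gives all the hypotheses of Lemma \ref{chain}, over $R$. The inequality $D\cdot C\le0$ is what ensures $\Ext^1_R(A_{2i+1},A_{2i+2})\ne0$.

For the first assertion, take distinct integral curves $C_0,\dots,C_5$, none contained in the zero locus of $\kappa$, such that each $C_k$ with $k\ge1$ meets $C_0$. The sheaf $\cExt^1(T_{C_k},T_{C_0})$ is non-zero at the intersection points, so there are non-split extensions
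\[
0\to T_{C_0}\to G_k\to T_{C_k}\to0,\qquad 1\le k\le5 .
\]
The $G_k$ are Ulrich of codimension $n-1$. They are simple, and $\Hom(G_k,G_l)=0$ for $k\neq l$.

Put $A=M_{C_0}$ and $B_k=\Sigma(G_k)(n-1)$. By Lemma \ref{ff} the $B_k$ are indecomposable and pairwise non-isomorphic, and the radical of $\End(\bigoplus B_k)$ acts as zero on $\Ext^1_X(\bigoplus B_k,A)$. The module $B_k$ is generated in degree $0$, so $\Hom(A,B_k)=0$. It is contained in a sum of copies of $R(1)\subset\omega(n)$, so $\reg(B_k)\ge1$.

By Lemma \ref{MC} we have $\Ext^1_X(B_k,A)=\Ext^1_X(B_k,T_{C_0})$. The twists of $T_{C_0}$ have no cohomology in degrees $\ge2$, so dimension shifting gives a surjection from this space onto
\[
\Ext^n_X(G_k(n-1),T_{C_0})\simeq\Hom(T_{C_0},G_k\otimes\omega(n-1))^* .
\]
The right-hand side is non-zero thanks to $\kappa$. By Lemma \ref{quiver}, $X$ is wild in width $\ge2$.
\end{proof}

\section{Varieties of minimal degree}\label{minimal}

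Let $X$ be smooth of minimal degree and dimension $n\ge2$, and not listed in Theorem \ref{A}. By \cite{EHa} it is a scroll $S(a_1,\dots,a_n)=\PP(\cV)$, where $\cV=\bigoplus\cO_{\PP^1}(a_i)$ with $1\le a_1\le\dots\le a_n$ and $d=\sum a_i$. Either $d\ge2a_1+2$, or $X$ is a \emph{balanced surface}, meaning that $n=2$, $a_2\le a_1+1$ and $d\ge5$. A balanced surface is a del Pezzo surface with $K_X^2=8$.

\begin{proposition}\label{scroll}
If $d\ge2a_1+2$, then $X$ is wild in large width. A balanced surface is wild in width $\ge2$.
\end{proposition}

\begin{proof}
Let $F$ be the fibre class. We have $\HH^i(\cO_X(tH+uF))=\HH^i(\PP^1,\Sym^t(\cV)(u))$ for $t\ge0$, and all these groups vanish for $t=-1$. This accounts for every vanishing of $\Ext^2$ used below.

As in \cite{FM,FMS}, consider the Ulrich line bundles $\cP=\cO_X((d-1)F)$ and $\cQ=\cO_X(H-F)$. They satisfy $\Hom(\cP,\cQ)=0$ and $\Ext^\bullet_X(\cQ,\cP)=0$. The space $\Ext^1_X(\cP,\cQ)=\HH^1(\cV(-d))$ has dimension $s=(n-1)d-n\ge3$. A non-zero class $\xi$ in it gives a simple Ulrich bundle
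\[
0\to\cQ\to U_\xi\to\cP\to0 .
\]
We have $\dim\Ext^1_X(U_\xi,U_\xi)=s-1$. If $\xi'$ is not proportional to $\xi$, then $\Hom(U_{\xi'},U_\xi)=0$ and $\dim\Ext^1_X(U_{\xi'},U_\xi)=s-2>0$. We will choose $\xi$ and put $U=U_\xi$. In the first two cases we apply Lemma \ref{chain} over $X$, with $B_k=U_{\xi_k}$ for five general classes $\xi_k$.

\emph{Case 1: $d\ge2a_1+2$, and $n\ge3$ or $a_1\ge2$.} Then $d-a_2\ge2$, so we can take $\xi\neq0$ in the summand $\HH^1(\cO_{\PP^1}(a_2-d))$ given by the second factor of $\cV$. The extension defining $U$ splits on the section $C$ given by the first projection $\cV\to\cO_{\PP^1}(a_1)$. Restriction to $C$ maps $\Ext^1_X(\cP,\cQ(1))$ onto $\HH^1(\cO_{\PP^1}(2a_1-d))\neq0$. A class with non-zero restriction induces a class in $\Ext^1_X(U,U(1))$ whose restriction is still non-zero. So we can take $A_i=U(i)$.

\emph{Case 2: $X=S(1,b)$ with $b\ge4$.} Here
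\[
\Ext^1_X(\cP,\cQ)=\HH^0(\cO_{\PP^1}(b-2))^*,\qquad \Ext^1_X(\cP,\cQ(1))=\HH^0(\cO_{\PP^1}(b-3))^* .
\]
Let $\xi$ and $\eta$ be the elements of these two spaces given by evaluation at one point of $\PP^1$. Then $\HH^0(\cO_X(1))\cdot\xi=\kk\eta$. Consequently
\[
\Ext^1_X(U,\cQ(1))\simeq\Ext^1_X(\cP,\cQ(1))/\kk\eta\simeq\Ext^1_X(\cP,U(1)),
\]
and this space has dimension $b-3>0$. Let $0\to\cQ(1)\to V\to\cP\to0$ be the indecomposable extension with class $\eta$. The spaces $\Hom(U,\cP)$ and $\Hom(\cQ(1),U(1))$ are one-dimensional. The connecting maps send their generators to the class of $\eta$ in the quotient above, which is zero. Hence $\Ext^1_X(U,V)\neq0$ and $\Ext^1_X(V,U(1))\ne0$.

We take $A_{2i}=U(i)$ and $A_{2i+1}=V(i)$. Condition i) of Lemma \ref{chain} follows from two facts. First, $\Hom(\cP,U_{\xi'})=\Hom(U_{\xi'},\cQ)=0$ for all $\xi'\neq0$. Second, a positive twist of one of $\cP,\cQ,U_{\xi'}$ has no non-zero map to any of them.

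\emph{Case 3: $X$ is a balanced surface.} Then $a_1\ge2$ and $a_2\ge3$. Choose $\xi$ as in Case 1, and note that $\omega(2)=\cO_X((d-2)F)$. Both $\Ext^1_X(U,\cO_X(1))$ and $\Ext^1_X(\omega(2),U)$ contain the cokernel of
\[
\xi:\HH^0(\cO_{\PP^1}(1))\to\HH^1(\cV(1-d)).
\]
This cokernel has the summand $\HH^1(\cO_{\PP^1}(1-a_2))\neq0$, which comes from the first factor of $\cV$.

Since $U$ is simple and $s-1\ge2$, its non-split self-extensions give infinitely many non-isomorphic indecomposable bundles $U'$. For each of them $\Ext^1_X(\omega(2),U')$ surjects onto $\Ext^1_X(\omega(2),U)$, so there is a non-split extension
\[
0\to U'\to B\to\omega(2)\to0 .
\]
By \eqref{reg} we have $\Hom(U',\omega(2))=0$ and $\reg(B)=1$. So the bundles $B$ are indecomposable and pairwise non-isomorphic. They have the same Hilbert function, hence form a nilpotent set. Moreover $\Hom(\cO_X(1),B)=0$, and $\Ext^1_X(B,\cO_X(1))$ surjects onto $\Ext^1_X(U,\cO_X(1))\neq0$. Lemma \ref{nilp}, with $A=\cO_X$ and $j=1$, completes the proof.
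\end{proof}

Theorem \ref{A} follows from Propositions \ref{sing}, \ref{low}, \ref{high} and \ref{scroll}.

\section{The exceptional varieties}\label{exceptional}

From now on $\operatorname{char}\kk=0$. For smooth $X$ we keep the notation $D=-K_X-(n-2)H$.

\subsection{The list}
Assume that $X$ is not listed in Theorem \ref{A} and is not wild in large width. By that theorem $X$ is smooth, $n\ge2$, and $D\cdot C>0$ for every curve $C$. We show that $X$ is listed in Theorem \ref{B}.

Let $n=2$. Then $h^0(K_X)=h^0(2K_X)=0$, and $h^1(\cO_X)=0$ as $X$ is ACM. Riemann--Roch gives $h^0(-K_X)\ge K_X^2+1>0$. Hence $K_X^2>0$ and $-K_X$ is ample. By Proposition \ref{low} we have $K_X^2\ge4$, so we are in case a).

Let $n\ge3$. Then $-K_X=D+(n-2)H$ is ample. If $D=H$ we are in case b), since cubics are excluded by Proposition \ref{low}. So assume $D\ne H$.

Suppose that $X$ has Picard number one. Let $H$ and $D$ be $a$ and $b$ times the ample generator. The index $(n-2)a+b$ is at least $n$. By \cite{KO}, either $X$ is a quadric and the index is $n$, or $X\simeq\PP^n$ and the index is $n+1$. The case $a=1$ is listed in Theorem \ref{A}. For $a\ge2$ and $a\neq b$ we find the first three varieties in c).

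Suppose that the Picard number is at least two. Every extremal ray has length at least $n-1$. If equality always holds, then $H$ and $D$ have degree $1$ on a minimal curve of each ray, and so $D=H$. Thus some ray has length at least $n$. Recall from \cite{Wi} that, for a ray of length $l$, the exceptional locus and a component of a non-trivial fibre have dimensions adding up to at least $n+l-1$. So our ray contracts $X$ onto a curve, and the Picard number is two. The fibres of the other contraction map finitely to that curve, so they have dimension at most one. The same inequality then forces $n=3$, with the second ray of fibre type and length $2$. By \cite{MM}, $X\simeq\PP^1\times\PP^2$. As $H+D$ has bidegree $(2,3)$, the bidegree of $H$ is $(1,1)$ or $(1,2)$. The first is listed in Theorem \ref{A} and the second in c).

\subsection{A splitting criterion}
Let $X$ be smooth, with $n\ge2$ and $\HH^0(\omega(n-2))=0$. This holds in all the cases of Theorem \ref{B}. The bundles $\cO_X,\dots,\cO_X(n-2)$ then form a strong exceptional collection. Let $\sB\subset\mathrm D^b(X)$ be the subcategory they generate, and put
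\[
\sA_X=\sB^\perp={}^\perp(\sB\otimes\omega).
\]
We call $\sA_X$ \emph{hereditary} if there is an integer-valued function $c$ on its indecomposable objects such that
\begin{equation}\label{her}
c(Y[1])=c(Y)+1,\qquad \Hom(Y,Y')\ne0\ \Longrightarrow\ c(Y')-c(Y)\in\{0,1\}.
\end{equation}
The bounded derived category of a quiver without relations has such a function.

\begin{proposition}\label{split}
If $\sA_X$ is hereditary, then every indecomposable ACM bundle on $X$ has width at most $2$.
\end{proposition}

\begin{proof}
Put $G=\bigoplus_{i=0}^{n-2}\cO_X(i)$ and $\Lambda=\End G$, so that $\sB\simeq\mathrm D^b(\Lambda)$. In a minimal projective resolution over $\Lambda$, the projective corresponding to $\cO_X(i)$ occurs only in homological degrees $\le n-2-i$. In particular $\Lambda$ has global dimension at most $n-2$.

Let $E$ be an ACM bundle. The complex $\mathrm R\!\Hom(G,E)$ has cohomology modules $M_0$ and $M_n$ in degrees $0$ and $n$ only, so it splits as $M_0\oplus M_n[-n]$. We obtain a triangle
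\begin{equation}\label{triangle}
S_0\oplus S_n\to E\to Y\to S_0[1]\oplus S_n[1],\qquad Y\in\sA_X,
\end{equation}
where $S_0,S_n\in\sB$ correspond to $M_0$ and $M_n[-n]$. The object $S_0[1]$ is an iterated extension of objects $\cO_X(i)[j]$ with $j\ge1$. The object $S_n[1]$ is an iterated extension of objects $\cO_X(i)[j]$ with $j\le-1-i$.

For $0\le i\le n-2$, consider the triangle $Q_i\to\cO_X(i)\to Z_i$ with $Q_i\in\sA_X$ and $Z_i\in\sB\otimes\omega$. On $\sA_X$ we have $\Hom(-,\cO_X(i))=\Hom(-,Q_i)$. Dualizing this triangle into $\omega(n-2)$ gives the triangle \eqref{triangle} for the bundle $\omega(n-2-i)$, whose module $M_0$ is zero. So the dual of $Z_i$ is a complex of bundles in degrees $\ge2$, and $Z_i$ lies in degrees $\le-2$. Hence
\[
\Hom(Q_i,Q_{i'})=\Hom(Q_i,\cO_X(i'))=\Hom(\cO_X(i),\cO_X(i')).
\]
Thus each $Q_i$ is indecomposable, and $\Hom(Q_i,Q_{i+1})\ne0$ for $i<n-2$. After normalizing $c(Q_0)=0$, we deduce from \eqref{her} that $0\le c(Q_i)\le i$.

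Let $Y'\in\sA_X$ be indecomposable. If $\Hom(Y',S_0[1])\neq0$, then $Y'$ has a non-zero map to some $Q_i[j]$ with $j\ge1$, so $c(Y')\ge0$. If $\Hom(Y',S_n[1])\ne0$, the same holds with $j\le-1-i$, so $c(Y')\le-1$. Write $Y=Y_+\oplus Y_-$, collecting the summands with $c\ge0$ and with $c<0$. The last map of \eqref{triangle} is then diagonal. It follows that $E=E_+\oplus E_-$, where $\mathrm R\!\Hom(G,E_+)=M_0$ and $\mathrm R\!\Hom(G,E_-)=M_n[-n]$.

Now let $E$ be indecomposable, twisted so that $\ini(E)=0$. Then $M_0\ne0$, hence $M_n=0$. In particular $\HH^n(E(2-n))=0$, which means that $\reg(E)\le2$.
\end{proof}

\subsection{The hereditary property}
It remains to check that $\sA_X$ is hereditary for the varieties of Theorem \ref{B}. The function $c$ in the next lemma comes from the $t$-structure of eventually linear modules studied in \cite{Ge}. We give a direct proof.

\begin{lemma}\label{dP}
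Let $X$ be smooth, with $n\ge2$, $d\ge4$ and $\omega\simeq R(1-n)$. Then $\sA_X$ is hereditary.
\end{lemma}

\begin{proof}
By Orlov's theorem \cite{Or}, $\sA_X$ is equivalent to the stable category of graded MCM modules. Its shift functor is the inverse of $\Omega^1$, and $\sigma M=\Omega^{n-1}M(n-1)$ is an autoequivalence of it. Call a module \emph{linear} if it is generated in a single degree and has a linear resolution. We claim that, if $M$ is an indecomposable non-free MCM module, then $\Omega^mM$ is linear for $m\gg0$.

Let $\bar R$ be the reduction of $R$ by a linear system of parameters. It is Gorenstein with Hilbert function $(1,d-2,1)$, and it is Koszul because $d\ge4=2g+2$. The syzygies of an indecomposable non-free $\bar R$-module are indecomposable and killed by $\fm^2$. So each of them is generated in a single degree. If one is generated in degree $t$, the next is either generated in degree $t+1$ or concentrated in degree $t+2$. In the second case it is a shift of $\kk$, which is linear. Hence all high syzygies are linear.

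It follows that, for $m\gg0$, the indecomposable module $M'=\Omega^mM$ is such that $M'\otimes\bar R$ is a direct sum of linear modules. Let $P_\bullet$ be the minimal resolution of $M'$ and put $t=\ini(M')$. Let $P'_\bullet$ be the subcomplex spanned by the generators of $P_i$ of degree $t+i$. Both $P'_\bullet\otimes\bar R$ and $(P_\bullet/P'_\bullet)\otimes\bar R$ are resolutions. Therefore $P'_\bullet$ and $P_\bullet/P'_\bullet$ are resolutions of MCM modules $M_1$ and $M_2$, and we have
\[
0\to M_1\to M'\to M_2\to0 .
\]
The module $M_1$ is linear, so $\sigma M_1$ is generated in degree $t$. The module $M_2$ is generated in degrees $>t$. By \eqref{ARd},
\[
\Ext^1_R(M_2,M_1)\simeq\sHom(\sigma M_1,M_2)^*=0 .
\]
Thus $M'=M_1$, which proves the claim.

Put $c(M)=m-\ini(\Omega^mM)$ for $m\gg0$. Then $c(M[1])=c(M)+1$ and $c(\sigma M)=c(M)$. Suppose $\sHom(M,L)\neq0$, with $M$ and $L$ indecomposable. Then $\Hom(\Omega^mM,\Omega^mL)\ne0$, so $c(M)\le c(L)$. By \eqref{ARd} we also have $\sHom(\sigma L,M[1])\neq0$, so $c(L)\le c(M)+1$.
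\end{proof}

The lemma settles case b) of Theorem \ref{B}. For a surface, $\sA_X=\cO_X^\perp$ does not depend on the embedding. So case a) follows by applying the lemma to the anticanonical embedding.

In case c) we use the following full strong exceptional collections. They are those of Beilinson and Kapranov \cite{Be,Ka}, with one mutation on $\PP^4$; here $\mathcal S$ is the spinor bundle.
\begin{align*}
\PP^3:&\quad \cO,\ \big[\cO(1),\ \cO(2)\big],\ \cO(3);\\
Q^3:&\quad \cO,\ \big[\mathcal S^*,\ \cO(1)\big],\ \cO(2);\\
\PP^4:&\quad \cO,\ \big[\cO(1),\ \Omega_{\PP^4}(3)\big],\ \cO(2),\ \cO(4);\\
\PP^1\times\PP^2:&\quad \cO,\ \big[\cO(1,0),\ \cO(0,1),\ \cO(1,1),\ \cO(0,2)\big],\ \cO(1,2).
\end{align*}
The objects outside the brackets generate $\sB$. Left mutation through $\cO$ identifies the category generated by the bracketed objects with $\sA_X$. In each case, no two non-zero maps between distinct bracketed objects are composable. So their endomorphism algebra is the path algebra of a quiver without relations, and $\sA_X$ is hereditary. By Proposition \ref{split}, the proof of Theorem \ref{B} is complete.

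\subsection{Proof of Corollaries \ref{C} and \ref{D}}
The only CM-wild subscheme listed in Theorem \ref{A} is $\PP^1\times\PP^2$, see \cite{FP}. By \cite{FMS}, it carries only finitely many non-Ulrich indecomposable ACM sheaves up to twist. So Corollary \ref{C} follows from the two theorems.

For Corollary \ref{D}, note first that widths are unbounded if $X$ is in neither list. They are also unbounded if $X$ is singular. Indeed, with $A$ and $B$ as in \S\ref{nonisolated} and $j\gg0$, a non-split extension of $B$ by $A(j)$ exists and is indecomposable.

Conversely, widths are bounded in the cases of Theorem \ref{B}. A smooth variety listed in Theorem \ref{A}, other than an elliptic curve, has finitely many non-Ulrich indecomposable ACM bundles up to twist, by \cite{EH,FM,FMS}. On an elliptic curve an indecomposable bundle $E$ is semistable. Hence $\HH^0(E)\ne0$ implies $\HH^1(E(1))=0$, and $\wid(E)\le2$. \qed

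\end{document}
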